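\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\st}{st}

\title{Induced removal for progressions with restricted differences and other product patterns of complexity 1}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
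\maketitle

\begin{abstract}
By Green's arithmetic removal lemma, three subsets of $\F_p^n$ that span few 3-term progressions can be made progression-free by deleting few elements. In 2026, Conlon, Fox and Pham asked for such a removal lemma when the common difference is restricted to a product set such as $\{0,1\}^n$. H\k{a}z\l{}a had earlier asked for a removal lemma in arbitrary correlated product spaces. We answer the first question affirmatively for all product sets. We answer the second for all distributions of complexity 1, a class containing every pairwise-connected distribution on three alphabets. The removal lemma obtained is induced, and it leaves no exceptional instances.
\end{abstract}

\section{Introduction}

Green \cite{Green} proved an arithmetic counterpart of the triangle removal lemma of Ruzsa and Szemer\'edi \cite{RS}. In an abelian group of odd order, it says that if three sets span a small proportion of all progressions $x,x+d,x+2d$, then a small number of deletions destroys all of these progressions.

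Much less is understood when the group is $\F_p^n$ and $d$ must lie in $S^n$ for a proper subset $S$ of $\F_p$. Such \emph{restricted progressions} form an exponentially small proportion of all progressions, so Green's lemma says nothing about them. Bhangale, Khot, Liu and Minzer \cite{BKLM6} obtained reasonable bounds on the density of sets without nontrivial restricted progressions. They later showed \cite{BKLMcount} that dense sets contain a positive proportion of those with $S=\{0,1,2\}$. Conlon, Fox and Pham studied the case of large $S$, and asked whether there is an arithmetic triangle removal lemma with restricted differences \cite[Problem 9]{CFP}. For sets invariant under all permutations of the coordinates, and $S=\{0,1\}$, one had been proved by H\k{a}z\l{}a \cite{Hazla}. Our first result gives such a lemma for arbitrary sets and arbitrary restrictions.

\begin{theorem}[Removal with restricted differences]\label{thm:restricted}
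Let $G$ be a finite abelian group of odd order and let $\epsilon>0$. There is a $\delta=\delta(\epsilon,G)>0$ such that the following holds for all $n$ and all non-empty $S_1,\dots,S_n\subseteq G$. Put $S=S_1\times\dots\times S_n$. Suppose that $X_1,X_2,X_3\subseteq G^n$, and that at most $\delta|G|^n|S|$ pairs $(x,d)\in G^n\times S$ satisfy
\[x\in X_1,\qquad x+d\in X_2,\qquad x+2d\in X_3.\]
Then one can delete at most $\epsilon|G|^n$ elements from each $X_i$ so that no such pair remains.
\end{theorem}

We deduce this from a result on colourings of general product spaces, in the framework of H\k{a}z\l{}a, Holenstein and Mossel \cite{HHM}.

\begin{definition}[Product patterns]
Let $\Sigma_1,\dots,\Sigma_m$ be finite sets, where $m\geq2$. A \emph{product pattern} is a pair $\cH=(\mu,\cF)$, where $\mu$ is a distribution on $\Sigma_1\times\dots\times\Sigma_m$ whose marginals $\mu_i$ have full support, and $\cF\subseteq[r]^m$. Write $\Omega$ for the support of $\mu$, and $\pi_i:\Omega^n\to\Sigma_i^n$ for the coordinatewise projections.

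Given colourings $\phi_i:\Sigma_i^n\to[r]$, an \emph{instance of $\cH$} is a point $\omega\in\Omega^n$ with
\[(\phi_1(\pi_1\omega),\dots,\phi_m(\pi_m\omega))\in\cF.\]
The \emph{density} $\Lambda_\cH(\phi)$ is the $\mu^n$-measure of the set of instances. The colourings are \emph{$\cH$-free} if there are no instances.
\end{definition}

H\k{a}z\l{}a \cite[Question 5]{Hazla} asked whether every distribution with uniform marginals has a removal lemma. In our notation this is the case $r=2$, $\cF=\{(1,\dots,1)\}$. Friedgut and Regev \cite{FR} treated symmetric distributions with $m=2$. The coloured problem also arises in theoretical computer science: when the colours are the letters and $\cF$ is the complement of $\Omega$, it asks whether approximate polymorphisms of the predicate $\Omega$ are close to exact ones. Alekseev and Filmus \cite{AF} proved that they are for Boolean alphabets.

The distributions that we can handle are those controlled by the following two kinds of function. A \emph{product function} on $\Sigma^n$ has the form $\prod_jP_j(x_j)$ with $|P_j|\equiv1$. A function has \emph{degree at most $d$} if it is a sum of functions of at most $d$ coordinates each. Write
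\[\Lambda_\mu(f_1,\dots,f_m)=\E_{\omega\sim\mu^n}\prod_{i=1}^m f_i(\pi_i\omega).\]

\begin{definition}[Complexity 1]\label{def:complexity}
The distribution $\mu$, or a pattern $(\mu,\cF)$, has \emph{complexity 1} if for each $\eta>0$ there are $d$ and $\gamma>0$, independent of $n$, with the following property. Whenever $f_i:\Sigma_i^n\to[-1,1]$ satisfy $|\Lambda_\mu(f_1,\dots,f_m)|\geq\eta$, for every $i$ there are a product function $P$ and a function $L$ of degree at most $d$ with $\|L\|_2\leq1$ and $|\langle f_i,LP\rangle|\geq\gamma$. Norms and inner products are taken with respect to $\mu_i^n$.
\end{definition}

Characters are product functions, so the uniform distribution on the values of a linear system of true complexity 1 over $\F_p$ is an example. Many more are supplied by the following inverse theorem. Call $\mu$ \emph{pairwise-connected} if, for all $i\neq i'$, the support of its marginal on $\Sigma_i\times\Sigma_{i'}$ is a connected bipartite graph. An \emph{abelian embedding} of $\mu$ is a tuple of maps $\sigma_i$ from $\Sigma_i$ to an abelian group, not all constant, with $\sum_i\sigma_i(a_i)=0$ for every $(a_1,\dots,a_m)\in\Omega$.

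\begin{theorem}[Bhangale, Khot, Liu and Minzer]\label{thm:inverse}
A distribution $\mu$ has complexity 1 in each of the following cases:
\begin{enumerate}[label=(\roman*)]
\item $m=3$ and $\mu$ is pairwise-connected \cite[Theorem 1]{BKLM6};
\item $m\geq3$ and $\mu$ has no abelian embedding \cite{BKLM7}.
\end{enumerate}
\end{theorem}

By (i), it also suffices that for each $i$ the other indices can be merged into two groups so as to form a pairwise-connected triple. We can now state the main result.

\begin{theorem}[Induced removal for product patterns]\label{thm:main}
Let $\cH$ be a product pattern of complexity 1 and let $\epsilon>0$. There is a $\delta=\delta(\epsilon,\cH)>0$ such that the following holds for all $n$. If $\phi_i:\Sigma_i^n\to[r]$ satisfy $\Lambda_\cH(\phi)\leq\delta$, then there are $\cH$-free colourings $\psi_i:\Sigma_i^n\to[r]$ with $\mu_i^n(\psi_i\neq\phi_i)\leq\epsilon$ for every $i$.

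If, in addition, the triples $(\Sigma_i,\mu_i,\phi_i)$ all coincide and $\Omega$ contains every constant tuple, then one may take $\psi_1=\dots=\psi_m$.
\end{theorem}

Thus, for distributions of complexity 1 on any finite alphabets, H\k{a}z\l{}a's question has a positive answer and approximate polymorphisms are close to exact ones.

\begin{example}
Let $p$ be an odd prime and let $\mu$ be the law of $(x,x+d,x+2d)$ for uniform $x\in\F_p$ and $d\in\{0,1\}$. Both parts of Theorem \ref{thm:main} apply. For instance, a colouring of $\F_p^n$ in which few restricted progressions are rainbow is close to one in which none is.

Some hypothesis is needed in the second part. Over $\F_5$, colouring vectors by their first non-zero entry leaves only the zero solution of $x+y+z=0$ monochromatic, and no single recolouring removes it \cite[Non-example 1.3]{FTZ}.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:restricted}, assuming Theorem \ref{thm:main}]
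Choose $s\in S$ and replace $S,X_2,X_3$ by $S-s$, $X_2-s$, $X_3-2s$. We may then assume that $0\in S_j$ for all $j$.

Let $T$ range over the subsets of $G$ containing $0$, and put $H=\prod_T\langle T\rangle$ and $S^*=\prod_TT$. Let $\mu$ be the law of $(x,x+d,x+2d)$ for uniform $x\in H$ and $d\in S^*$. Both $S^*$ and $\{2d:d\in S^*\}$ contain $0$ and generate $H$, so $\mu$ is pairwise-connected. Let $\delta_0$ be given by Theorem \ref{thm:main} for $(\mu,\{(1,1,1)\})$, $r=2$ and $\epsilon/6$. Put $\delta=\epsilon\delta_0/2$.

Every restricted progression lies in a coset of $W=\prod_j\langle S_j\rangle$. In all but an $\epsilon/2$-proportion of these cosets, at most a $\delta_0$-proportion of the restricted progressions belong to $X_1\times X_2\times X_3$. Delete the exceptional cosets entirely.

Consider any other coset, and translate it to $W$. Selecting the factor $T=S_j$ in the $j$th coordinate gives a decomposition $H^n=W\oplus W'$. Let $\phi_i$ take the value $1$ exactly on $(X_i\cap W)+W'$. These colourings have pattern density at most $\delta_0$, so Theorem \ref{thm:main} gives pattern-free colourings $\psi_i$. By averaging, there is a $w'\in W'$ such that each $\psi_i$ differs from $\phi_i$ on at most an $\epsilon/2$-proportion of $W+w'$. Delete from $X_i\cap W$ those $x$ with $\psi_i(x+w')\neq1$. A surviving progression, translated by $w'$, would be an instance under $\psi$.
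\end{proof}

The recolouring in Theorem \ref{thm:main} shares a feature with that of Gladkova \cite{Gladkova}: both give each position of the pattern its own representative, and require the representatives to form a solution themselves. Section \ref{sec:overview} explains how we do this in a space with no addition. The details are in Sections \ref{sec:histograms} and \ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

Fix a pattern $\cH=(\mu,\cF)$ of complexity 1. An \emph{alphabet} $(\Sigma,\nu)$ will mean either $(\Omega,\mu)$ or one of the $(\Sigma_i,\mu_i)$. Choose a base letter $o\in\Omega$, constant if possible, and write $o$ also for its image in each $\Sigma_i$. We put $\T=\R/\Z$ and $e(\theta)=\exp(2\pi i\theta)$, and write $\|\theta\|$ for the distance from $\theta\in\T$ to $0$.

We shall argue by contradiction in an ultraproduct; see \cite{ES} for this method in combinatorics. Fix positive integers $n_1,n_2,\dots$ and a non-principal ultrafilter. An \emph{internal} object is a sequence of objects indexed by $N$, two sequences being identified if they agree on a member of the ultrafilter. Write $n=(n_N)$. The ultralimit of an internal number $a$ is its \emph{standard part} $\st a$. We call $a$ \emph{finite} if $\st|a|<\infty$, and \emph{infinitesimal} if $\st a=0$.

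The ultraproduct $\Sigma^n$ of the spaces $(\Sigma^{n_N},\nu^{n_N})$ carries the Loeb probability measure, and the maps $\pi_i$ preserve these measures. We use three standard facts.
\begin{enumerate}[label=(L\arabic*)]
\item If $f$ is internal and $\E|f|^2$ is finite, then $\st f$ is integrable and $\int\st f=\st\E f$.
\item Every measurable function with values in $[-1,1]$ is almost everywhere the standard part of an internal function with values in $[-1,1]$.
\item In an internal Euclidean space, the vectors of finite norm, modulo those of infinitesimal norm, form a Hilbert space.
\end{enumerate}

A \emph{polynomial} is an internal function on $\Sigma^n$ of finite degree and finite $L^2$-norm. All moments of a polynomial are finite. This is a familiar consequence of hypercontractivity, and it also follows from \eqref{eq:moment} and \eqref{eq:CS} in the appendix. In particular, products of polynomials are polynomials. Let $\cB(\Sigma)$ be the $\sigma$-algebra generated by the standard parts of all polynomials and all internal product functions.

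\begin{lemma}[Counting lemma]\label{lem:counting}
Let $f_i:\Sigma_i^n\to[0,1]$ be measurable and put $g_i=\E(f_i\mid\cB(\Sigma_i))$. Then
\[\int_{\Omega^n}\prod_if_i\circ\pi_i=\int_{\Omega^n}\prod_ig_i\circ\pi_i.\]
\end{lemma}

\begin{proof}
Replace the $f_i$ by the $g_i$ one at a time. If the integral changes at step $i$, then a tuple of $[-1,1]$-valued functions whose $i$th member is $f_i-g_i$ has non-zero correlation. Lift this tuple using (L2), and apply Definition \ref{def:complexity} for each $N$ in a member of the ultrafilter. By (L1), we obtain a polynomial $L$ and a product function $P$ with $\langle f_i-g_i,\st(LP)\rangle\neq0$. This is impossible, since $\st(LP)$ is $\cB(\Sigma_i)$-measurable.
\end{proof}

\section{Overview of the argument}\label{sec:overview}

For comparison, we first recall the selection scheme of \cite{Gladkova} for a linear pattern in $\F_p^n$. The space is divided into cosets, indexed by the elements $u$ of a subspace. Inside the coset of $u$, one chooses $m$ much smaller regular cosets, located at $u+z_1,\dots,u+z_m$, where $(z_1,\dots,z_m)$ solves the linear system. A colour is permitted only if it is popular on these representatives. Adding $(z_1,\dots,z_m)$ takes any solution to another solution. Hence a single instance among the permitted colours gives many instances in the original colouring.

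Two features of product patterns stand in the way of this scheme. The first is that $\Omega^n$ is not closed under addition, even for restricted progressions. The second is that the relevant structure is not described by a finite partition into cosets. For example, when $p=3$ and $d\in\{0,1\}^n$, the number $N_a$ of occurrences of the letter $a$ satisfies
\[N_0(x+2d)=N_0(x)+N_1(x)-N_1(x+d),\]
as observed in \cite{Hazla}. Such identities produce constraints with values in circles and in real vector spaces. Moreover, it is not enough to find constraints that hold for most $\omega$, because every instance has to be removed.

We proceed in three steps.
\begin{enumerate}
\item Express the structured part of each $\phi_i$ in terms of weighted letter counts. These make sense over any alphabet, so the same weights define maps from $\Omega^n$ and $\Sigma_i^n$ to model spaces $Y(\Omega)$ and $Y(\Sigma_i)$. The maps commute with $\pi_i$ at \emph{every} point. If the weights are suitably independent, the counts are equidistributed.
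\item Define regular points of a subset of $Y(\Sigma_i)$. These play the role of regular cosets: one point of $Y(\Omega)$ whose projections are regular for given colours forces those colours to occur together with positive density.
\item Choose a tuple of representatives by projecting one random element of the model for $\Omega$ to the $m$ positions. Combining an instance with this tuple is possible in the model, although it was not in $\Omega^n$. Almost surely, this moves every point to a regular one.
\end{enumerate}

In \cite{Gladkova}, Rado's theorem is used to make the representatives agree about the popular colours. Here each position has its own colouring, so a random choice suffices. In the second part of Theorem \ref{thm:main} the representatives can be taken equal, as in the translation-invariant setting of Bhattacharyya et al.\ \cite{BFHHL}.

The use of Lebesgue density points to prove removal lemmas is due to Elek and Szegedy \cite{ES}. The Gaussian part of Step 1 is a limiting form of the regularisation and central limit theorem of De and Servedio \cite{DS}, which goes back to the fourth moment theorem \cite{NP}. Models with both a group part and a Gaussian part appear in the mixed invariance principle of Bhangale, Khot and Minzer \cite{BKM5}. We prove the versions that we need.

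\section{Weighted letter counts and equidistribution}\label{sec:histograms}

For an abelian group $K$, let $K_0^\Sigma$ be the group of functions $\Sigma\to K$ with sum zero. A map of alphabets induces a homomorphism between these groups by summing over fibres, which is surjective if the original map is. We denote it, and its tensor powers when $K=\R$, by the same symbol as the original map. Write $\one_a$ for the indicator of a letter $a$.

For weights $w\in K^n$, define
\[h_w(x)=\sum_{j=1}^nw_j(\one_{x_j}-\one_o)\in K_0^\Sigma.\]
A \emph{tensor of order $d$} is an internal real function $A$, of finite $\ell^2$-norm, on the increasing $d$-tuples from $[n]$. We extend it by zero to all $d$-tuples, and define
\[Q_A(x)=\sum_{j_1<\dots<j_d}A(j_1,\dots,j_d)\,(\one_{x_{j_1}}-\nu)\otimes\dots\otimes(\one_{x_{j_d}}-\nu)\in(\R_0^\Sigma)^{\otimes d}.\]
The summands are orthogonal, so $\|Q_A\|_2$ is a constant multiple of $\|A\|_2$. Expanding in a product orthonormal basis shows that every polynomial is a constant plus a finite linear combination of entries of functions $Q_A$. Since $\pi_i$ sends $\mu$ to $\mu_i$, we have
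\begin{equation}\label{eq:commute}
h_w(\pi_i\omega)=\pi_ih_w(\omega)\quad\text{and}\quad Q_A(\pi_i\omega)=\pi_iQ_A(\omega)\qquad\text{for every }\omega\in\Omega^n.
\end{equation}

We next single out the weights for which these counts are equidistributed.

\begin{definition}[Small weights and primitive tensors]
An internal vector $\theta\in\T^n$ is \emph{small} if $\sum_j\|\theta_j\|^2$ is finite.

A tensor of order $1$ is \emph{elementary} if it is the indicator of one index. A tensor of order $d\geq2$ is \emph{elementary} if on increasing tuples it has the form $B(j_I)C(j_{I^c})$, where $\emptyset\neq I\subsetneq[d]$ and $B,C$ are tensors of lower order. A tensor is \emph{primitive} if its inner product with every elementary tensor of the same order is infinitesimal.
\end{definition}

If $A$ is primitive and $\emptyset\neq I\subsetneq[d]$, then $A$ has infinitesimal operator norm as a matrix with rows $j_I$ and columns $j_{I^c}$. In every order, each \emph{slice} of $A$, obtained by fixing one index, therefore has infinitesimal $\ell^2$-norm.

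Let $C_\nu$ be the covariance of $\one_a$ for $a\sim\nu$. It is non-degenerate on $\R_0^\Sigma$, because $\nu$ has full support. The next lemma is proved in Appendix \ref{app:gaussian}. Orthonormality is understood in the Hilbert space of (L3).

\begin{lemma}[Primitive tensors are Gaussian]\label{lem:gaussian}
Let $A_1,\dots,A_k$ be primitive tensors of orders $d_1,\dots,d_k$, such that those of each order are orthonormal. Then the $\st Q_{A_s}$ are independent centred Gaussian vectors with covariances $C_\nu^{\otimes d_s}$. They are jointly independent of any finitely many coordinates $x_j$.
\end{lemma}

\begin{definition}[Models]
A \emph{model} consists of
\begin{enumerate}[label=(\roman*)]
\item a countable set $J\subseteq[n]$;
\item a countable family $\mathcal A$ of primitive tensors, those of each order being orthonormal;
\item a countable subgroup $D\leq\T^n$ with no non-zero small element.
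\end{enumerate}
Let $K=\operatorname{Hom}(D,\T)$ be the compact dual of the discrete group $D$. For each alphabet put
\[Y(\Sigma)=\Sigma^J\times\prod_{A\in\mathcal A}(\R_0^\Sigma)^{\otimes d(A)}\times K_0^\Sigma,\]
where $d(A)$ is the order of $A$. Let $\lambda$ be the product of $\nu^J$, the Gaussian measures of Lemma \ref{lem:gaussian} and Haar measure. Define $\Phi:\Sigma^n\to Y(\Sigma)$, almost everywhere, by
\[\Phi(x)=\big((x_j)_{j\in J},\ (\st Q_A(x))_{A\in\mathcal A},\ h(x)\big),\]
where $h(x)_a\in K$ is the homomorphism $\theta\mapsto\st h_\theta(x)_a$.
\end{definition}

The map $\Phi$ is $\cB(\Sigma)$-measurable. Each $\pi_i$ induces a measure-preserving map $Y(\Omega)\to Y(\Sigma_i)$, and $\Phi\circ\pi_i=\pi_i\circ\Phi$ by \eqref{eq:commute}.

\begin{prop}[Equidistribution]\label{prop:equi}
For every model and every alphabet, $\Phi$ has law $\lambda$.
\end{prop}

\begin{proof}
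By Lemma \ref{lem:gaussian}, it remains to show that $h$ is Haar-distributed and independent of the other components. Identify $K_0^\Sigma$ with $K^{\Sigma\setminus\{o\}}$. A non-trivial character of this group, composed with $h$, is the standard part of a product function
\[P(x)=\prod_je(\theta_{x_j,j}),\]
where $\theta_o=0$ and the vectors $\theta_a\in D$ are not all zero.

Let $v_j$ be the variance of the $j$th factor. Then $v_j\geq c\max_a\|\theta_{a,j}\|^2$ for some $c=c(\nu)>0$. Since $D$ has no non-zero small element, $\sum_jv_j$ is infinite. Splitting each factor into its mean and its mean-zero part, we see that the projection of $P$ onto the functions of degree at most $d$ has squared norm
\[\sum_{|U|\leq d}\ \prod_{j\in U}v_j\prod_{j\notin U}(1-v_j)\leq2^d\prod_j(1-v_j/2).\]
This is infinitesimal. Thus $\st P$ is orthogonal to the standard part of every polynomial.

Polynomials in Gaussian variables are dense in their $L^2$-space. Consequently $\st P$ has conditional expectation zero given $(x_j)_{j\in J}$ and $(\st Q_A)_{A\in\mathcal A}$. This holds for every non-trivial character, which proves the proposition.
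\end{proof}

\begin{prop}[Existence of models]\label{prop:model}
Given countably many functions, each measurable with respect to one of the $\cB(\Sigma_i)$, there is a model in which each of them is almost everywhere a Borel function of $\Phi$.
\end{prop}

\begin{proof}
Each function is measurable with respect to countably many generators. It is therefore enough to treat countably many product functions and polynomials.

A product function is a constant times $\prod_{a\neq o}e(h_{\theta_a}(x)_a)$ for suitable $\theta_a\in\T^n$. The small vectors form a subgroup of $\T^n$. It is divisible, as one sees by lifting to $[-1/2,1/2]^n$, so it has a complementary subgroup $D^*$. Write each $\theta_a$ as $\theta'+\theta''$, with $\theta'$ small and $\theta''\in D^*$. Let $D$ be generated by all the $\theta''$ that arise. If $A\in[-1/2,1/2]^n$ lifts $\theta'$, then $A$ is a tensor of order 1, and $e(h_{\theta'}(x)_a)$ is a constant times $e(Q_A(x)_a)$. So only polynomials remain to be considered.

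We show by induction on $d$ that, for a tensor $A$ of order $d$, the function $\st Q_A$ is measurable with respect to countably many coordinates and countably many $\st Q_{A'}$ with $A'$ primitive. By (L3), $A$ is the sum of a primitive tensor and a limit of linear combinations of elementary ones. The map $A\mapsto\st Q_A$ is linear and continuous into $L^2$, so we may assume that $A$ is elementary. If $d=1$, then $Q_A$ depends on one coordinate.

Suppose that $d\geq2$ and $A(j)=B(j_I)C(j_{I^c})$ on increasing tuples, with $\|B\|_2,\|C\|_2\leq1$. Give each index the mass $\sum B(j_I)^2$, the sum being over the tuples that contain it. The total mass is at most $d$. For a real number $0<\tau<1$, divide $[n]$ greedily into $O(d/\tau)$ intervals, each of which is a singleton or has mass at most $\tau$.

Set to zero the entries of $A$ for which an index of $j_I$ and an index of $j_{I^c}$ lie in the same interval. Such an interval is not a singleton, so for each $j_{I^c}$ the affected tuples $j_I$ have total $B^2$-mass at most $d\tau$. Hence we have changed $A$ by at most $\sqrt{d\tau}$ in norm.

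Split what remains according to the intervals containing $j_1,\dots,j_d$. On each of the finitely many pieces, the order between an index of $j_I$ and an index of $j_{I^c}$ is determined by the intervals. The corresponding part of $Q_A$ therefore factorises, up to the order of the tensor factors, as $Q_{B'}\otimes Q_{C'}$, where $B'$ and $C'$ are restrictions of $B$ and $C$. Apply the induction hypothesis to these, and let $\tau$ tend to zero along a sequence. This completes the induction.

Finally, let $J$ consist of all the coordinates obtained. For each order, put into $\mathcal A$ an orthonormal basis of the closed span of the primitive tensors obtained.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Fix a model. We begin by describing its finite-dimensional approximations.

Enumerate $J$ and $\mathcal A$. Write $D$ as an increasing union of finitely generated subgroups $D_\ell$, and let $M_\ell\leq K$ be the annihilator of $D_\ell$. Then $K/M_\ell$ is the product of a torus and a finite group. Let
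\[p_\ell:Y(\Sigma)\to Y^\ell(\Sigma)\]
be the map which retains the components belonging to the first $\ell$ members of $J$ and of $\mathcal A$ (all of them, if there are fewer), and reduces the last component modulo $M_\ell$. The space $Y^\ell(\Sigma)$ is a finite disjoint union of copies of some $\R^a\times\T^b$. The image of $\lambda$ has a positive continuous density on it. In local coordinates, the induced map $\pi_i:Y^\ell(\Omega)\to Y^\ell(\Sigma_i)$ is a surjective linear map.

Let $Z^\ell(\Sigma)$ be the product of the discarded factors and of $(M_\ell)_0^\Sigma$, with its product probability measure. For $y\in Y(\Sigma)$ and $z\in Z^\ell(\Sigma)$, form $y\oplus z$ by replacing the discarded components of $y$ with those of $z$, and adding the last component of $z$ to that of $y$. For random $z$, the law of $y\oplus z$ depends only on $p_\ell(y)$, and it is the conditional law of $\lambda$ given $p_\ell(y)$. The maps $\pi_i:Z^\ell(\Omega)\to Z^\ell(\Sigma_i)$ preserve measure, and
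\begin{equation}\label{eq:oplus}
\pi_i(y\oplus z)=\pi_iy\oplus\pi_iz.
\end{equation}

\begin{definition}[Regular points]
For a Borel set $E\subseteq Y(\Sigma)$, define $f_E^\ell:Y^\ell(\Sigma)\to[0,1]$ by
\[f_E^\ell(p_\ell y)=\mathbb P_z(y\oplus z\in E),\]
and put $E^\ell=\{f_E^\ell>1-1/m\}$. A point $y$ is \emph{regular for $E$} if $p_\ell y$ is a Lebesgue density point of $E^\ell$ for all sufficiently large $\ell$.
\end{definition}

In dimension zero, a density point of a set simply means a member of it.

\begin{lemma}[Properties of regular points]\label{lem:regular}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Almost every point of a Borel set $E$ is regular for $E$.
\item Let $E_i\subseteq Y(\Sigma_i)$ be Borel sets. If there is a point $y\in Y(\Omega)$ such that $\pi_iy$ is regular for $E_i$ for every $i$, then $\lambda\big(\bigcap_i\pi_i^{-1}E_i\big)>0$.
\end{enumerate}
\end{lemma}

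\begin{proof}
The maps $p_\ell$ generate the Borel $\sigma$-algebra, so the martingale $f_E^\ell\circ p_\ell$ converges almost everywhere to $\one_E$. Thus almost every $y\in E$ has $p_\ell y\in E^\ell$ for all large $\ell$. Part (i) follows by applying the Lebesgue density theorem to each $E^\ell$.

For (ii), choose $\ell$ so that $p_\ell\pi_iy$ is a density point of $E_i^\ell$ for all $i$. Write $B_s$ for a ball of radius $s$ about the origin. If $T:\R^a\to\R^{a'}$ is a linear surjection, then there is a constant $C$ such that
\[\operatorname{vol}(B_s\cap T^{-1}U)\leq Cs^{a-a'}\operatorname{vol}(B_{Cs}\cap U)\]
for all Borel sets $U$. Apply this in local coordinates, with $T=\pi_i$ and $U$ the complement of $E_i^\ell$. It shows that $\pi_i^{-1}E_i^\ell$ fills a proportion $1-o(1)$ of the ball of radius $s$ about $p_\ell y$, as $s\to0$. Hence $\bigcap_i\pi_i^{-1}E_i^\ell$ has positive measure in $Y^\ell(\Omega)$.

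Suppose that $p_\ell y'$ lies in this intersection, and choose $z\in Z^\ell(\Omega)$ at random. By \eqref{eq:oplus}, each of the $m$ events $\pi_i(y'\oplus z)\in E_i$ has probability greater than $1-1/m$. They therefore occur together with positive probability. Integrating over $y'$ proves (ii).
\end{proof}

The map $\Phi$ is defined only in the limit, and only almost everywhere. To recolour we need a version defined at every point of a finite space.

\begin{lemma}[Finite versions of $\Phi$]\label{lem:finite}
For each $\ell$ there are maps $\Phi_N:\Sigma^{n_N}\to Y(\Sigma)$, for all alphabets and all $N$, such that
\begin{enumerate}[label=(\roman*)]
\item $\Phi_N(\pi_i\omega)=\pi_i\Phi_N(\omega)$ for every $\omega\in\Omega^{n_N}$;
\item for almost every $x=(x_N)\in\Sigma^n$, the ultralimit of $p_\ell\Phi_N(x_N)$ is $p_\ell\Phi(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Represent the first $\ell$ members of $J$ and of $\mathcal A$ by sequences $(j_N)$ and $(A_N)$. Let the corresponding components of $\Phi_N(x)$ be $x_{j_N}$ and $Q_{A_N}(x)$. Set the other components indexed by $J$ equal to $o$, and the other components indexed by $\mathcal A$ equal to $0$.

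The group $D_\ell$ is finitely presented, so its inclusion in $\T^n$ is represented by a sequence of homomorphisms $D_\ell\to\T^{n_N}$. Since $\T$ is divisible, the $j$th coordinate of the $N$th homomorphism extends to a homomorphism $w_j:D\to\T$. This gives weights $w\in K^{n_N}$, and we take $h_w(x)$ as the last component of $\Phi_N(x)$.

Part (i) is the identity \eqref{eq:commute} at the $N$th stage. Part (ii) holds by construction.
\end{proof}

We can now select the representatives. In the next lemma, $E_{i,c}$ should be thought of as the region where colour $c$ is permitted in position $i$.

\begin{lemma}[Selecting representatives]\label{lem:select}
Let $\phi_i=(\phi_{i,N})$ be internal $r$-colourings of $\Sigma_i^n$. Let $E_{i,c}\subseteq Y(\Sigma_i)$, for $c\in[r]$, be Borel sets such that $\Phi(x)\in E_{i,\phi_i(x)}$ for almost every $x\in\Sigma_i^n$. Given $\epsilon>0$, there are an $N$ and maps $\Psi_i:\Sigma_i^{n_N}\to Y(\Sigma_i)$ with the following properties.
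\begin{enumerate}[label=(\roman*)]
\item For every $\omega\in\Omega^{n_N}$ there is a $y\in Y(\Omega)$ with $\pi_iy=\Psi_i(\pi_i\omega)$ for all $i$.
\item Whenever $\Psi_i(x)\in E_{i,c}$, the point $\Psi_i(x)$ is regular for $E_{i,c}$.
\item For each $i$, the set of $x$ with $\Psi_i(x)\notin E_{i,\phi_{i,N}(x)}$ has measure at most $\epsilon$.
\end{enumerate}
If $\Sigma_i,\mu_i,\phi_i$ and $E_{i,c}$ do not depend on $i$, and $\Omega$ contains every constant tuple, then one may take $\Psi_1=\dots=\Psi_m$.
\end{lemma}

\begin{proof}
Let $\ell$ and $s>0$ be parameters, and take $\Phi_N$ from Lemma \ref{lem:finite}. Let $V(\Sigma)$ be the product of the first $\ell$ tensor spaces and $K_0^\Sigma$. This is a locally compact abelian group. It acts on $Y(\Sigma)$ and $Y^\ell(\Sigma)$ by translation, and its quotient by the compact subgroup $(M_\ell)_0^\Sigma$ is a Lie group.

Choose $t\in V(\Omega)$ uniformly from the preimage of the ball of radius $s$ about $0$ in this quotient. Choose $z\in Z^\ell(\Omega)$ independently. The representative for position $i$ is the pair $(t_i,z_i)=(\pi_it,\pi_iz)$, and we set
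\[\Psi_i(x)=(\Phi_N(x)+t_i)\oplus z_i.\]
By \eqref{eq:oplus} and Lemma \ref{lem:finite}(i), property (i) holds for all $t$ and $z$, with $y=(\Phi_N(\omega)+t)\oplus z$.

The homomorphism $\pi_i:V(\Omega)\to V(\Sigma_i)$ is surjective, so $t_i$ has a density with respect to Haar measure. For each fixed $x$, the law of $p_\ell\Psi_i(x)$ is therefore absolutely continuous. Given $t$, the law of $\Psi_i(x)$ is the conditional law of $\lambda$ over $p_\ell\Psi_i(x)$. It follows that the law of $\Psi_i(x)$ is absolutely continuous with respect to $\lambda$. For each $N$ there are only finitely many triples $(i,x,c)$, so (ii) holds almost surely by Lemma \ref{lem:regular}(i).

It remains to arrange (iii). Define $g_{i,c}:Y^\ell(\Sigma_i)\to[0,1]$ by
\[g_{i,c}(u)=1-\E_t\,f^\ell_{E_{i,c}}(u+t_i).\]
This function is continuous, since it is obtained by convolving a bounded function with an integrable one. The expected sum of the measures in (iii) is
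\[\sum_{i,c}\E_x\,\one_{\{\phi_{i,N}(x)=c\}}\,g_{i,c}(p_\ell\Phi_N(x)).\]
By continuity, Lemma \ref{lem:finite}(ii) and (L1), its ultralimit is
\begin{equation}\label{eq:cost}
\sum_{i,c}\int\one_{\{\phi_i=c\}}\;g_{i,c}\circ p_\ell\circ\Phi\ \leq\ \sum_{i,c}\int_{E_{i,c}}g_{i,c}\circ p_\ell\;d\lambda.
\end{equation}
The inequality uses the hypothesis on the sets $E_{i,c}$ and Proposition \ref{prop:equi}.

Translation is continuous in $L^1$ on compact sets, and the functions involved are bounded. Hence, as $s\to0$, the right-hand side of \eqref{eq:cost} tends to
\[\sum_{i,c}\int_{E_{i,c}}\big(1-f^\ell_{E_{i,c}}\circ p_\ell\big)\,d\lambda.\]
By martingale convergence this tends to $0$ as $\ell\to\infty$. We may thus choose $\ell$, then $s$, and then $N$, so that the expected sum is less than $\epsilon$. Some choice of $(t,z)$ now satisfies both (ii) and (iii).

For the last assertion, let $\Sigma$ be the common alphabet and let $\iota:\Sigma\to\Omega$ be the diagonal map. The base letter is a constant tuple, so $\Phi_N$ is the same in all positions. Draw $t'\in V(\Sigma)$ and $z'\in Z^\ell(\Sigma)$ as above, and put $t=\iota t'$ and $z=\iota z'$. Then $(t_i,z_i)=(t',z')$ for every $i$. The proof of (i) applies to all $t$ and $z$, and those of (ii) and (iii) use only the law of each pair $(t_i,z_i)$. They are therefore unchanged.
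\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that the first assertion fails for some $\epsilon$. Then there are colourings $\phi_{i,N}:\Sigma_i^{n_N}\to[r]$ whose $\cH$-density tends to $0$, and which cannot be recoloured as required for any $N$. Let $\phi_i$ be the corresponding internal colourings.

By Proposition \ref{prop:model}, there are a model and Borel functions $F_{i,c}:Y(\Sigma_i)\to[0,1]$ with
\[\E(\one_{\{\phi_i=c\}}\mid\cB(\Sigma_i))=F_{i,c}\circ\Phi\]
almost everywhere. After a change on a null set, we may assume that $\sum_cF_{i,c}=1$ everywhere. Put $E_{i,c}=\{F_{i,c}>0\}$. For each $i$ these sets cover $Y(\Sigma_i)$. Since $\Phi$ is $\cB(\Sigma_i)$-measurable,
\[\mathbb P\big(\phi_i(x)=c,\ \Phi(x)\notin E_{i,c}\big)=\int_{Y(\Sigma_i)\setminus E_{i,c}}F_{i,c}\,d\lambda=0,\]
so Lemma \ref{lem:select} applies. For each $(c_1,\dots,c_m)\in\cF$, Proposition \ref{prop:equi} and Lemma \ref{lem:counting} give
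\[\int_{Y(\Omega)}\prod_iF_{i,c_i}\circ\pi_i\;d\lambda=\int_{\Omega^n}\prod_i\one_{\{\phi_i=c_i\}}\circ\pi_i=0.\]
Consequently
\begin{equation}\label{eq:null}
\lambda\Big(\bigcap_i\pi_i^{-1}E_{i,c_i}\Big)=0\qquad\text{for all }(c_1,\dots,c_m)\in\cF.
\end{equation}

Take $N$ and $\Psi_i$ from Lemma \ref{lem:select}. For $x\in\Sigma_i^{n_N}$, call a colour $c$ \emph{permitted} if $\Psi_i(x)\in E_{i,c}$. At least one colour is permitted. Let $\psi_i(x)=\phi_{i,N}(x)$ if this colour is permitted, and otherwise let $\psi_i(x)$ be the least permitted colour. By Lemma \ref{lem:select}(iii), $\psi_i$ differs from $\phi_{i,N}$ on a set of measure at most $\epsilon$.

Now let $\omega\in\Omega^{n_N}$ be arbitrary, and put $c_i=\psi_i(\pi_i\omega)$. By Lemma \ref{lem:select}(i) and (ii), there is a $y\in Y(\Omega)$ such that $\pi_iy$ is regular for $E_{i,c_i}$ for every $i$. Lemma \ref{lem:regular}(ii) and \eqref{eq:null} imply that $(c_1,\dots,c_m)\notin\cF$. Thus the $\psi_i$ are $\cH$-free, contrary to the choice of the $\phi_{i,N}$.

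If the second assertion fails, run the same argument on a sequence of counterexamples to it. The functions $F_{i,c}$ can then be chosen independently of $i$. By the last part of Lemma \ref{lem:select}, so can the maps $\Psi_i$, and the resulting colourings $\psi_i$ coincide.
\end{proof}

\section{Discussion}

Because it passes through an ultraproduct, the proof gives no explicit bound on $\delta$. For unrestricted progressions in $\F_p^n$, Fox and Lov\'asz \cite{FL} showed that $\delta$ may be taken polynomial in $\epsilon$. H\k{a}z\l{}a \cite{Hazla} raised the possibility of a polynomial bound for every correlated space. However, the integer identities mentioned in Section \ref{sec:overview} allow one to import the construction of Behrend \cite{Behrend}, in the manner of \cite{RS}.

\begin{prop}
In Theorem \ref{thm:restricted} with $G=\F_p$ and all $S_j=\{0,1\}$, one cannot take $\delta=\epsilon^C$ for any constant $C$.
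\end{prop}

\begin{proof}
Consider maps $\sigma_1,\sigma_2,\sigma_3:\F_p\to\Z$ satisfying
\[\sigma_1(x)+\sigma_2(x+d)+\sigma_3(x+2d)=0\qquad(x\in\F_p,\ d\in\{0,1\}).\]
These are $2p$ equations in $3p$ unknowns, and the constant solutions have rank $2<p$. So there is a non-constant solution. By pairwise connectivity, if one $\sigma_i$ were constant then all three would be, so none is constant.

Let $q$ be a prime large enough that no $\sigma_i$ is constant modulo $q$, and put $s_i(x)=\sum_j\sigma_i(x_j)\bmod q$. Let $n\to\infty$. Fix the term in one position of a random restricted progression. Unless this term lies in a set of density $o(1)$, each letter occurs in it at least $n/2p$ times. In that case the value of $s_i$ at either of the other positions is a sum of independent residues, at least $n/2p$ of which take two values with equal probability. It is therefore uniform modulo $q$ up to an error $o(1)$. In particular, $(s_1(x),s_2(x+d))$ is asymptotically uniform on $\F_q^2$.

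Choose $B\subseteq\F_q$ with no non-trivial 3-term progression and with density $\beta\geq\exp(-O(\sqrt{\log q}))$. Put
\[X_1=s_1^{-1}(B),\qquad X_2=s_2^{-1}(B),\qquad X_3=s_3^{-1}(\{-2b:b\in B\}).\]
A restricted progression belongs to $X_1\times X_2\times X_3$ exactly when its three residues are $(b,b,-2b)$ for some $b\in B$. These progressions have density $\beta/q+o(1)$. Of the restricted progressions with a given non-exceptional term, they form a proportion at most $1/q+o(1)$. Deleting a set of density $\epsilon=\beta/4$ from each $X_i$ therefore lowers their density by at most $3\beta/4q+o(1)$, and some survive. Hence $\delta(\epsilon)\leq2/q$, which is smaller than $\epsilon^C$ when $q$ is large.
\end{proof}

We have not answered H\k{a}z\l{}a's question for all distributions. The argument does not cover restricted progressions of length four or more, or triples that are not pairwise-connected, such as corners with restricted differences. Complexity 1 is used only in Lemma \ref{lem:counting}. To go further along these lines, one would need a larger family of statistics which is equidistributed and still satisfies \eqref{eq:commute} at every point.

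It would also be interesting to know exactly when a single colouring can be repaired by a single colouring. Theorem \ref{thm:main} assumes that $\Omega$ contains every constant tuple. For linear patterns of complexity 1 with the uniform measure, Gladkova's theorem \cite{Gladkova} shows that partition regularity is enough. We do not know whether a Ramsey-theoretic condition suffices for general product patterns.

\appendix
\section{Proof of Lemma \ref{lem:gaussian}}\label{app:gaussian}

We use the method of moments. Every entry of a function $Q_A$ has the form
\[q(x)=\sum_{j_1<\dots<j_d}A(j_1,\dots,j_d)\prod_{u=1}^d\sigma_u(x_{j_u}),\]
where the $\sigma_u:\Sigma\to\R$ have mean zero. Consider finitely many such functions $q_1,\dots,q_t$, with tensors $B_1,\dots,B_t$ and letter functions $\sigma_{s,u}$. Repetitions are allowed. Call the pairs $(s,u)$ \emph{slots}.

A joint cumulant of functions of single coordinates vanishes unless the coordinates all coincide. The moment--cumulant formula therefore gives
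\begin{equation}\label{eq:moment}
\E\prod_sq_s=\sum_\cP T_\cP\prod_{b\in\cP}\kappa_b.
\end{equation}
Here $\cP$ runs over the partitions of the slots. The number $\kappa_b$ is the joint cumulant, under $\nu$, of the letter functions in the block $b$. The number $T_\cP$ is the sum of $\prod_sB_s$ over all ways of assigning an index in $[n]$ to each block.

A singleton block has $\kappa_b=0$. If a block contains two slots of the same tensor, then $T_\cP=0$, because tensors vanish on tuples with a repeated index. We discard these partitions.

For two or more vectors $b_s$, we have $\sum_j\prod_s|b_s(j)|\leq\prod_s\|b_s\|_2$. Summing out one index at a time, we obtain
\begin{equation}\label{eq:CS}
\Big|\sum\prod_sB_s\Big|\leq\prod_s\|B_s\|_2
\end{equation}
for any arrays such that each summation index occurs in at least two arrays, and at most once in each. In particular, all the moments \eqref{eq:moment} are finite.

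\begin{proof}[Proof of Lemma \ref{lem:gaussian}]
Suppose that every $B_s$ is one of the primitive tensors $A_1,\dots,A_k$. We distinguish three kinds of partition.

First suppose that some block has at least three slots. Fix its index and apply \eqref{eq:CS} to the remaining indices. This bounds the sum by a product involving the norms of at least three slices. Bound one of these norms by its maximum, which is infinitesimal, and sum the others over the fixed index using \eqref{eq:CS}. It follows that $T_\cP$ is infinitesimal.

Next suppose that all blocks have two slots, and that the blocks joining some $B_s$ and $B_{s'}$ use some, but not all, of the slots of $B_s$. Sum over the indices of these blocks first. The resulting array has $\ell^2$-norm at most $\|B_{s'}\|_2$ times the operator norm of $B_s$, viewed as a matrix whose columns are indexed by those slots. This is infinitesimal by primitivity. Applying \eqref{eq:CS} to the remaining indices shows again that $T_\cP$ is infinitesimal.

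In all other partitions, the tensors are matched in pairs of equal order, and the slots of each pair are matched with one another. Since tensors are supported on increasing tuples, only the order-preserving matching of slots contributes. Such a pair contributes
\[\langle B_s,B_{s'}\rangle\prod_u\E_\nu\,\sigma_{s,u}\sigma_{s',u}=\E\,q_sq_{s'}.\]
Also $\E\,q_sq_{s'}=0$ when the orders differ. By (L1), the joint moments of the $\st q_s$ are therefore given by Wick's formula. Gaussian laws are determined by their moments, so the $\st Q_{A_s}$ are jointly Gaussian. The last display and orthonormality show that they are independent and have the stated covariances.

Finally, fix finitely many indices. Setting to zero all entries of $A_s$ that involve them changes $A_s$ by a tensor of infinitesimal norm, since slices are infinitesimal. This leaves $\st Q_{A_s}$ unchanged almost everywhere. The modified functions do not depend on the chosen coordinates, which proves the last assertion.
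\end{proof}

\end{document}
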